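\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclarePairedDelimiter\bra{\langle}{\rvert}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Le}{\mathcal L_\epsilon}
\newcommand{\KL}{\mathcal K_L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A variational proof of bit-flip suppression\\ in dissipative cat qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liang and Robin on the exponential
suppression of bit flips for the Lindblad generator
$\Le=D[a^2-\alpha^2]+\epsilon D[a]$. A coherent-state expansion shows that
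$-\Le$ has the same spectrum as a self-adjoint differential operator on a
square. The min--max principle then isolates the two-dimensional slow subspace
and bounds the slow decay rate by $20\epsilon\alpha^2e^{-2\alpha^2}$, for all
$\alpha\geq2$ and $0<\epsilon\leq1/2$.
\end{abstract}

\section*{Introduction}

A dissipative cat qubit that loses single photons evolves according to
\[
\frac{\mathrm d\rho}{\mathrm dt}=\Le(\rho),\qquad
\Le=D[a^2-\alpha^2]+\epsilon D[a],
\]
where $a$ is the annihilation operator of a bosonic mode and
$D[A](\rho)=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. The parameter
$\alpha>0$ is the amplitude of the cat, and $\epsilon>0$ is the one-photon loss
rate in units of the two-photon loss rate.

The qubit is stored in the span of the coherent states $\ket{\pm\alpha}$, which
attracts the dynamics when $\epsilon=0$ \cite{mirrahimi,azouit}. Photon loss
causes transitions between $\ket\alpha$ and $\ket{-\alpha}$, called bit flips,
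and experiments find that their rate falls exponentially with $\alpha^2$
\cite{lescanne}. In spectral terms, $\Le$ should have an exponentially small
eigenvalue $-\lambda$ which, together with $0$, is well separated from the rest
of the spectrum. Second-order perturbation theory \cite{dubovitskii} and
instanton calculations \cite{carde} predict the scale $e^{-2\alpha^2}$.

Liang and Robin \cite{LR} proved this separation, with the bound
$\lambda\leq C\epsilon\alpha^62^{-\alpha^2/4}$, for large $\alpha$ and small
$\epsilon$. Theirs is the only earlier proof that we know. It inverts an
auxiliary generator block by block, controls four perturbations in an
$\alpha$-dependent norm, and then compares the resolvent with that of a
displaced Fock truncation carrying an exponential weight.

Our starting point is an older idea from quantum optics. In the generalized
$P$-representation of Drummond and Gardiner \cite{DG}, the master equation
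becomes a Fokker--Planck equation with detailed balance and an explicit
stationary solution \cite{DMW}. Wolinsky and Carmichael \cite{WC} observed that
the diffusion can be confined to a real square. Drummond and Kinsler
\cite{DK,KD} used it to compute switching times in a potential-barrier
approximation; see \cite{sun,mylnikov} for extensions, and \cite{roberts} for
the interpretation as a hidden time-reversal symmetry. The algebraic identity
\eqref{eq:kernel} below is the symmetric form of this known representation.
For bosonic Ornstein--Uhlenbeck semigroups, Bertini \cite{bertini} has recently
derived rigorous spectral results from a similar intertwining.

We use this representation to prove the three theorems of \cite{LR}, for the
same operator on the same space, with explicit constants and the exponent
$2\alpha^2$. Two facts make this possible. First, the square captures the whole
spectrum of $\Le$, with multiplicities (Proposition~\ref{prop:spectrum}), so the
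problem is self-adjoint. Second, functions that vanish at two corners of the
square have energy at least of order $\epsilon\alpha^2$
(Lemma~\ref{lemma:corners}), so there are at most two slow modes. One trial
function then gives the exponential bound. No resolvent estimate uniform in
$\alpha$ or $\epsilon$ and no localization estimate is needed. Section~1 sets up
the spaces, Section~2 locates the spectrum, and Section~3 identifies the slow
eigenvectors. Beyond textbook spectral theory \cite{kato}, we use only the fact
that a finite-dimensional Lindbladian generates completely positive,
trace-preserving maps \cite{lindblad}, which contract the trace norm.

\section{Functional spaces}

Let $\mathcal H=\ell^2(\mathbb N)$, with Fock basis $(\ket n)_{n\geq0}$ and
number operator $N=a^\dagger a$, and let $(\mathcal K_1,\|\cdot\|_1)$ be the
trace class. Put $L=a^2-\alpha^2$ and $S=(L^\dagger L+P)^{1/2}$, where $P$ is
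the orthogonal projection onto $\ker L$. The space used in \cite{LR} is
$\KL=S^{-1}\mathcal K_1S^{-1}$, with norm $\|S\rho S\|_1$.

The self-adjoint operator $S$ is injective, and its domain $D(L)=D(N)$ embeds
compactly in $\mathcal H$. Hence $S^{-1}$ is bounded, and by the closed graph
theorem $(N+1)S^{-1}$ is bounded with bounded inverse. It follows that
\[
\KL=(N+1)^{-1}\mathcal K_1(N+1)^{-1},
\]
and that $\|\rho\|_N=\|(N+1)\rho(N+1)\|_1$ is an equivalent norm. We use this
norm, which changes neither spectra nor spectral projections. Let $P_M$ be the
orthogonal projection onto $\mathcal H_M=\mathrm{span}\{\ket0,\dots,\ket M\}$
and set $\Pi_M\rho=P_M\rho P_M$. Since $P_M$ commutes with $N$, we have
$\Pi_M\rho\to\rho$ in $\KL$ for every $\rho\in\KL$.

The second space is $L^2(\mu)$, with norm $\|\cdot\|$, where $\mu$ is the finite
measure on the square $\Omega=[-\alpha,\alpha]^2$ given by
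\[
\mu=\nu\otimes\nu,\qquad
\mathrm d\nu(x)=\epsilon\alpha\,(\alpha^2-x^2)^{\epsilon/2-1}\dd x .
\]
The two spaces are linked by
\[
E(x,y)=\sum_{m,n\geq0}\frac{x^my^n}{\sqrt{m!\,n!}}\ket m\bra n,
\qquad
Tu=\int_\Omega u\,E\dd\mu .
\]
As $\|\ket m\bra n\|_N=(m+1)(n+1)$, the series defines an entire function with
values in $\KL$. At two corners of the square,
\begin{equation}\label{eq:cornerstates}
E(\alpha,\alpha)=e^{\alpha^2}\ket\alpha\bra\alpha,\qquad
E(-\alpha,-\alpha)=e^{\alpha^2}\ket{-\alpha}\bra{-\alpha}.
\end{equation}

\begin{lemma}\label{lemma:T}
The map $T:L^2(\mu)\to\KL$ is bounded and injective, and has dense range.
\end{lemma}
\begin{proof}
It is bounded because $E$ is bounded on $\Omega$. If $Tu=0$, then $u$ is
orthogonal to every monomial $x^my^n$, so $u=0$. If a continuous linear
functional $\ell$ vanishes on the range of $T$, then the entire function
$\ell(E(x,y))$ vanishes on $\Omega$. Its Taylor coefficients give
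$\ell(\ket m\bra n)=0$ for all $m,n$, and hence $\ell=0$.
\end{proof}

\section{\texorpdfstring{Perturbed Lindbladian $\Le$ and self-adjoint operator
$H$}{Perturbed Lindbladian and self-adjoint operator}}

Expanding the dissipators gives
\begin{equation}\label{eq:L}
\begin{aligned}
\Le(\rho)&=-\tfrac12\{N(N-1+\epsilon),\rho\}+\mathcal B(\rho),\\
\mathcal B(\rho)&=a^2\rho a^{\dagger2}+\epsilon a\rho a^\dagger
+\tfrac{\alpha^2}2[a^{\dagger2}-a^2,\rho].
\end{aligned}
\end{equation}
The map $\mathcal B$ is bounded from $\KL$ to $\mathcal K_1$. As in \cite{LR},
we take the maximal weak realization: $D(\Le)$ consists of the $\rho\in\KL$ for
which \eqref{eq:L}, read as a sesquilinear form on $\bigcap_kD(N^k)$, is given
by an element of $\KL$. Any test vector $v$ is the limit of $P_Mv$ in the graph
norm of each $N^k$, so it suffices to test on the Fock basis. Thus \eqref{eq:L}
can be read entry by entry, and each entry of $\Le(\rho)$ is a finite linear
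combination of entries of $\rho$.

\begin{prop}[Compact resolvent]\label{prop:compact}
For all $\alpha,\epsilon>0$, the operator $\Le$ has compact resolvent on $\KL$.
In particular, its spectrum consists of isolated eigenvalues.
\end{prop}
\begin{proof}
We use a Galerkin approximation and a moment estimate, as is usual for these
equations \cite{azouit,RR}. Put $\omega=4\alpha^2+2$. Since $L$ and $a$ preserve
$\mathcal H_M$, the restriction $\mathcal G_M$ of $\Pi_M\Le$ to matrices on
$\mathcal H_M$ is a finite-dimensional Lindbladian. Therefore
$(\omega-\mathcal G_M)^{-1}$ preserves positivity and has norm at most
$1/\omega$ for the trace norm.

Suppose that $\rho\in D(\Le)$ and $(\omega-\Le)\rho=0$. The anticommutator in
\eqref{eq:L} commutes with $\Pi_M$, so
\[
\omega\|\Pi_M\rho\|_1\leq\|(\omega-\mathcal G_M)\Pi_M\rho\|_1
=\|\Pi_M\mathcal B(\rho-\Pi_M\rho)\|_1\longrightarrow0 .
\]
Hence $\omega-\Le$ is injective.

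Next let $X=(N+1)^2$. On finite Fock vectors, the formal adjoint satisfies
\[
\begin{aligned}
\Le^*(X)&=-4N^2(N-1)-\epsilon N(2N+1)+2\alpha^2(Na^{\dagger2}+a^2N)\\
&\leq\omega X-(N+1)^3,
\end{aligned}
\]
because $Na^{\dagger2}+a^2N\leq N^2+a^2a^{\dagger2}\leq2X$ and
$4N^2(N-1)\geq X(N-1)=(N+1)^3-2X$. Take $f\geq0$ with $\|f\|_N\leq1$, and let
$\sigma_M=(\omega-\mathcal G_M)^{-1}\Pi_Mf\geq0$. The matrices
$\mathcal G_M(\sigma_M)$ and $\Le(\sigma_M)$ have the same diagonal, so
\[
\Tr\bigl((N+1)^3\sigma_M\bigr)
\leq\Tr\bigl(X(\omega-\mathcal G_M)\sigma_M\bigr)=\Tr(X\,\Pi_Mf)\leq1 .
\]
Thus $\sigma_M$ belongs to the closure $\mathcal C$ in $\KL$ of
\[
\bigl\{(N+1)^{-3/2}\tau(N+1)^{-3/2}:\|\tau\|_1\leq1\bigr\}.
\]
The set $\mathcal C$ is compact, since it is bounded and
$\|\sigma-\Pi_M\sigma\|_N\leq2(M+2)^{-1/2}$ on it. Let $\sigma\in\mathcal C$ be
a limit point of $(\sigma_M)$. It satisfies $(\omega-\Le)\sigma=f$ entry by
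entry, and so lies in $D(\Le)$. Every element of the unit ball of $\KL$ has the
form $f_1-f_2+if_3-if_4$ with $f_k\geq0$ and $\|f_k\|_N\leq1$. Hence
$\omega-\Le$ is onto and its inverse is compact. The last assertion is
\cite[Theorem~III.6.29]{kato}.
\end{proof}

\subsection{Main results}

Write $\bar B(p,r)$ for the closed disk with center $p$ and radius $r$, and
$\Gamma_r$ for the positively oriented circle $|\xi|=r$. The next two statements
are Theorems~2.2 and~2.3 of \cite{LR}, with $\alpha_0=2$,
$\epsilon_0=r_1=\frac12$, $r_2=4$ and $r=1$.

\begin{theorem}[Location of the spectrum]\label{theorem:1}
Let $\alpha\geq2$ and $0<\epsilon\leq\frac12$. Every point of the spectrum of
$\Le$ on $\KL$ with modulus at most $\frac12$ belongs to
\[
\bar B(0,\epsilon/2)\cup\bar B(-2\epsilon\alpha^2,4\epsilon).
\]
\end{theorem}

\begin{theorem}[Slow spectral subspace]\label{theorem:2}
Let $\alpha\geq2$ and $0<\epsilon\leq\frac12$. The circle $\Gamma_\epsilon$
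separates these two disks and does not meet the spectrum of $\Le$. The projection
\[
\mathcal P_{\epsilon,\alpha}
=\frac1{2\pi i}\oint_{\Gamma_\epsilon}(\xi-\Le)^{-1}\dd\xi
\]
has rank $2$.
\end{theorem}

We first transfer the problem to $L^2(\mu)$, and then estimate the first five
eigenvalues there.

\subsection{\texorpdfstring{Self-adjoint operator $H$}{Self-adjoint operator H}}

For $\alpha,\epsilon>0$, define
\begin{gather*}
H=h_x+h_y+W-\epsilon xy,\\
h_x=-\tfrac12(\alpha^2-x^2)\partial_x^2+\tfrac\epsilon2x\partial_x,
\qquad
W=\tfrac12\bigl[(\alpha^2-x^2)y^2+(\alpha^2-y^2)x^2\bigr].
\end{gather*}
Note that $W\geq0$ on $\Omega$. For $u,v\in C^2([-\alpha,\alpha])$, integration
by parts gives
\begin{equation}\label{eq:parts}
\int v\,h_xu\dd\nu=\frac12\int(\alpha^2-x^2)u'v'\dd\nu .
\end{equation}
There is no boundary term, since $(\alpha^2-x^2)^{\epsilon/2}$ vanishes at
$\pm\alpha$. Thus $h_x$ is symmetric. It is also triangular on monomials, so the
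orthogonal polynomials of $\nu$ form an eigenbasis, with eigenvalues
\begin{equation}\label{eq:free}
\tfrac12n(n-1+\epsilon),\qquad n=0,1,2,\dots
\end{equation}
As $W-\epsilon xy$ is bounded, $H$ is essentially self-adjoint on $C^2(\Omega)$.
Its closure, still written $H$, has compact resolvent. Let
$\lambda_0\leq\lambda_1\leq\cdots$ be its eigenvalues and $(u_j)$ a
corresponding real orthonormal basis. Set $\rho_j=Tu_j$. These operators are
linearly independent by Lemma~\ref{lemma:T}.

\begin{prop}[Spectrum of $\Le$]\label{prop:spectrum}
For all $\alpha,\epsilon>0$, the spectrum of $\Le$ is $\{-\lambda_j:j\geq0\}$,
and $\Le(\rho_j)=-\lambda_j\rho_j$. Each $u_j$ is smooth on the closed square. If
$\Gamma$ is a circle in the resolvent set and $J$ is the set of $j$ such that
$-\lambda_j$ lies inside $\Gamma$, then the spectral projection
$\mathcal P_\Gamma$ has rank $|J|$ and
\begin{equation}\label{eq:projection}
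\mathcal P_\Gamma E(x,y)=\sum_{j\in J}u_j(x,y)\rho_j,\qquad(x,y)\in\Omega .
\end{equation}
\end{prop}
\begin{proof}
We have $aE=xE$, $a^\dagger E=\partial_xE$, $Ea^\dagger=yE$ and
$Ea=\partial_yE$. In particular,
$N(N-1+\epsilon)E=(x^2\partial_x^2+\epsilon x\partial_x)E$, and similarly on the
right. Substitution in \eqref{eq:L} gives
\begin{equation}\label{eq:kernel}
\Le(E)=\Bigl(-h_x-h_y+x^2y^2+\epsilon xy-\tfrac{\alpha^2}2(x^2+y^2)\Bigr)E=-HE .
\end{equation}
The entries of $E$ are real polynomials, so they lie in $D(H)$. Integrating each
entry of \eqref{eq:kernel} against $u_j$ shows that $\rho_j\in D(\Le)$ and
$\Le(\rho_j)=-\lambda_j\rho_j$.

Consequently $\mathcal P_\Gamma\rho_j$ equals $\rho_j$ if $j\in J$ and $0$
otherwise. The set $J$ is finite, and by continuity
\begin{equation}\label{eq:PT}
\mathcal P_\Gamma Tu=\sum_{j\in J}\langle u_j,u\rangle\rho_j,
\qquad u\in L^2(\mu).
\end{equation}
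Since $T$ has dense range, the range of $\mathcal P_\Gamma$ is spanned by the
$\rho_j$ with $j\in J$. By Proposition~\ref{prop:compact}, every point of the
spectrum is isolated and has a nonzero spectral projection. It is therefore one
of the $-\lambda_j$.

As $u$ is arbitrary in \eqref{eq:PT}, identity \eqref{eq:projection} holds almost
everywhere. Its left side is entire and the $\rho_j$ are independent, so each
$u_j$ agrees almost everywhere with an entire function. With this representative,
\eqref{eq:projection} holds on all of $\Omega$.
\end{proof}

\subsection{\texorpdfstring{Eigenvalues of $H$}{Eigenvalues of H}}

All functions in this subsection are real, and $q(u)=\langle u,Hu\rangle$. We use
the classical ground-state substitution. If $u,\psi\in C^2(\Omega)$, $\psi>0$ and
$f=u/\psi$, then
\begin{equation}\label{eq:ground}
q(u)=\int\frac{H\psi}\psi\,u^2\dd\mu
+\frac12\int\psi^2\bigl[(\alpha^2-x^2)(\partial_xf)^2
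+(\alpha^2-y^2)(\partial_yf)^2\bigr]\dd\mu .
\end{equation}
This follows from \eqref{eq:parts} and the identity
$(\partial u)^2=\partial\psi\,\partial(\psi f^2)+\psi^2(\partial f)^2$. For a
function $g$ of the product $xy$, the definition of $H$ gives
\begin{equation}\label{eq:product}
H[g(xy)]=W\,(g-g'')+\epsilon xy\,(g'-g).
\end{equation}
In particular, $v_0=e^{xy}$ satisfies $Hv_0=0$. Applying \eqref{eq:ground} with
$\psi=v_0$ to the smooth functions $u_j$, we see that $H\geq0$ and that $v_0$
spans its kernel. Thus
\begin{equation}\label{eq:zero}
0=\lambda_0<\lambda_1,\qquad\text{and we may take }u_0=v_0/\|v_0\| .
\end{equation}

\begin{lemma}[Functions vanishing at two corners]\label{lemma:corners}
Let $\alpha>0$ and $0<\epsilon<1$, and set
\[
\gamma=\alpha^2\Bigl(\frac1{2\epsilon}+\frac2{1-\epsilon}\Bigr)^{-1}.
\]
If $u\in C^2(\Omega)$ and $u(\alpha,\alpha)=u(-\alpha,-\alpha)=0$, then
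$q(u)\geq\gamma\|u\|^2$. In particular, $\lambda_2\geq\gamma$.
\end{lemma}
\begin{proof}
We drop the last term of \eqref{eq:ground} and make three choices of $\psi$. For
$\psi=e^{-xy}$, formula \eqref{eq:product} gives
\begin{equation}\label{eq:first}
q(u)\geq-2\epsilon\int xy\,u^2\dd\mu .
\end{equation}
For $\psi=e^{-(x^2+y^2)/2}$, we have
$h_x\psi/\psi=\frac12(\alpha^2-x^2)(1-x^2)-\frac\epsilon2x^2$, so
\[
\frac{H\psi}\psi=\alpha^2+xy-\frac{1+\epsilon}2(x+y)^2+\frac12(x^2-y^2)^2 .
\]
Therefore
\begin{equation}\label{eq:second}
q(u)\geq\int\Bigl(\alpha^2+xy-\frac{1+\epsilon}2(x+y)^2\Bigr)u^2\dd\mu .
\end{equation}
Finally, put $t=\alpha^2-xy\in[0,2\alpha^2]$ and take
$\psi=e^{xy}(t+\delta)^{1-\epsilon}$ with $\delta>0$. By \eqref{eq:product},
\[
\frac{H\psi}\psi
=(1-\epsilon)\Bigl(\frac{2W-\epsilon xy}{t+\delta}
+\frac{\epsilon W}{(t+\delta)^2}\Bigr).
\]
The function $t$ vanishes only at $\pm(\alpha,\alpha)$, and
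$t\geq\alpha\max(\alpha-|x|,\alpha-|y|)$. Since $u$ is Lipschitz and vanishes at
these two points, $u/t$ is bounded. Dominated convergence as $\delta\to0$ yields
\[
q(u)\geq(1-\epsilon)\int
\Bigl(\frac{2W}t+\epsilon\,\frac{W-txy}{t^2}\Bigr)u^2\dd\mu .
\]
Now $W-txy=\frac{\alpha^2}2(x-y)^2\geq\frac t4(x-y)^2$. Hence the second term is
nonnegative and $W/t\geq\frac14(x+y)^2$, so that
\begin{equation}\label{eq:third}
q(u)\geq\frac{1-\epsilon}2\int(x+y)^2u^2\dd\mu .
\end{equation}
Add \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} with the weights
$\frac1{2\epsilon}$, $1$ and $\frac{1+\epsilon}{1-\epsilon}$. The terms in $xy$
and $(x+y)^2$ cancel, and we are left with
\[
\Bigl(\frac1{2\epsilon}+\frac2{1-\epsilon}\Bigr)q(u)\geq\alpha^2\|u\|^2 .
\]
Some nonzero combination of $u_0,u_1,u_2$ vanishes at both corners, so
$\lambda_2\geq\gamma$.
\end{proof}

For the upper bound we use an error-function profile across the saddle, the
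usual trial function in the metastability of reversible diffusions \cite{BEGK}.

\begin{lemma}[Slow eigenvalue]\label{lemma:slow}
Let $\alpha\geq2$ and $0<\epsilon\leq\frac12$. Set $v_1=e^{xy}\phi(x+y)$, where
$\phi(s)=\int_0^se^{-r^2/2}\dd r$. Then
\[
\lambda_1\leq\frac{q(v_1)}{\|v_1\|^2}
\leq20\epsilon\alpha^2e^{-2\alpha^2}<\frac\epsilon2 .
\]
\end{lemma}
\begin{proof}
We have $(\alpha^2-x^2)\dd\nu\leq\epsilon\alpha^{1+\epsilon}\dd x$. Taking
$u=x^2$ and $v=1$ in \eqref{eq:parts}, we find that the total mass $m$ of $\nu$
satisfies
\[
m=\frac{1+\epsilon}{\epsilon\alpha^2}\int(\alpha^2-x^2)\dd\nu
\leq3\alpha^\epsilon .
\]
Apply \eqref{eq:ground} with $\psi=v_0$. Since
$e^{2xy}\phi'(x+y)^2=e^{-x^2-y^2}$, the energy factorizes:
\begin{equation}\label{eq:energy}
q(v_1)=\int(\alpha^2-x^2)e^{-x^2}\dd\nu(x)\int e^{-y^2}\dd\nu(y)
\leq\sqrt\pi\,\epsilon\alpha^{1+\epsilon}m\leq3\sqrt\pi\,\epsilon\alpha^2 .
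\end{equation}
On the other hand, the interval $I=[\sqrt{\alpha^2-1},\alpha]$ has measure
\[
\nu(I)\geq\int_I\epsilon x(\alpha^2-x^2)^{\epsilon/2-1}\dd x=1 .
\]
On $I^2\cup(-I)^2$ we have $xy\geq\alpha^2-1$ and $|\phi(x+y)|\geq\phi(2)>1$.
Hence
\begin{equation}\label{eq:norms}
\|v_0\|^2\geq2e^{2\alpha^2-2},\qquad\|v_1\|^2\geq2e^{2\alpha^2-2}.
\end{equation}
The function $v_1$ is odd under $(x,y)\mapsto(-x,-y)$, so it is orthogonal to
$v_0$ and its Rayleigh quotient bounds $\lambda_1$. To conclude, note that
$\frac32\sqrt\pi e^2<20$ and $20\alpha^2e^{-2\alpha^2}\leq80e^{-8}<\frac12$.
\end{proof}

The next lemma is needed only for Theorem~\ref{theorem:1}.

\begin{lemma}[Next eigenvalues]\label{lemma:next}
For $\alpha\geq2$ and $0<\epsilon\leq\frac12$, we have
$\lambda_3\leq2\epsilon\alpha^2+\epsilon$ and $\lambda_4\geq1-\epsilon\alpha^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:free}, $h_x+h_y$ has exactly four eigenvalues below $1$, counted
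with multiplicity. Since $H\geq h_x+h_y-\epsilon\alpha^2$, the bound on
$\lambda_4$ follows from the min--max principle.

The reflection $\tilde u(x,y)=u(x,-y)$ is unitary and commutes with $h_x+h_y+W$.
Therefore
\[
q(\tilde u)=q(u)+2\epsilon\int xy\,u^2\dd\mu\leq q(u)+2\epsilon\alpha^2\|u\|^2 .
\]
Set $v_2=\tilde v_1$ and $v_3=\tilde v_0-cv_0$, where $c$ is chosen so that
$v_3\perp v_0$. As $v_0\tilde v_0=1$, the bound \eqref{eq:norms} gives
$c=m^2/\|v_0\|^2\leq\frac92\alpha e^{2-2\alpha^2}\leq\frac1{2\alpha}$. Using
Lemma~\ref{lemma:slow} and $Hv_0=0$, we obtain
\[
\frac{q(v_2)}{\|v_2\|^2}\leq2\epsilon\alpha^2+\frac\epsilon2,\qquad
\frac{q(v_3)}{\|v_3\|^2}=\frac{q(\tilde v_0)}{(1-c^2)\|v_0\|^2}
\leq\frac{2\epsilon\alpha^2}{1-c^2}\leq2\epsilon\alpha^2+\epsilon .
\]
The operator $H$ commutes with $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$.
Under these symmetries, $v_0$ and $v_3$ have signs $(+,+)$, $v_1$ has signs
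$(+,-)$, and $v_2$ has signs $(-,-)$. Since also $v_3\perp v_0$ and $Hv_0=0$,
the four functions are pairwise orthogonal both in $L^2(\mu)$ and for the form
$q$. The min--max principle on their span gives the bound on $\lambda_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1}]
By Proposition~\ref{prop:spectrum}, it suffices to locate the
$\lambda_j\leq\frac12$. By \eqref{eq:zero} and Lemma~\ref{lemma:slow},
$\lambda_0$ and $\lambda_1$ lie in $[0,\epsilon/2]$. If $j\geq2$ and
$\lambda_j\leq\frac12$, then Lemma~\ref{lemma:corners} gives
\[
2\epsilon\alpha^2\leq\Bigl(1+\frac{4\epsilon}{1-\epsilon}\Bigr)\lambda_j
\leq\lambda_j+4\epsilon .
\]
In the other direction, if $\epsilon\alpha^2\geq\frac14$ then
$\lambda_j\leq2\epsilon\alpha^2$. Otherwise Lemma~\ref{lemma:next} gives
$\lambda_4>\frac12$, so $j\leq3$ and $\lambda_j\leq2\epsilon\alpha^2+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:2}]
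The circle separates the disks because
$\frac\epsilon2<\epsilon<2\epsilon\alpha^2-4\epsilon$.
Lemmas~\ref{lemma:corners} and~\ref{lemma:slow} give
\begin{equation}\label{eq:gap}
0=\lambda_0<\lambda_1<\epsilon<\tfrac25\epsilon\alpha^2\leq\gamma\leq\lambda_2 .
\end{equation}
Now apply Proposition~\ref{prop:spectrum} to $\Gamma_\epsilon$, for which
$J=\{0,1\}$.
\end{proof}

\section{\texorpdfstring{Slow eigenvectors of $\Le$}{Slow eigenvectors}}

For $\alpha\geq2$ and $0<\epsilon\leq\frac12$, project the two coherent states
onto the slow subspace:
\[
\rho^\pm_{\epsilon,\alpha}
=\mathcal P_{\epsilon,\alpha}\bigl(\ket{\pm\alpha}\bra{\pm\alpha}\bigr).
\]
Any circle centered at $0$ whose spectral projection has rank $2$ encloses
exactly $0$ and $-\lambda_1$. These are therefore the operators considered in
\cite{LR}, whichever admissible radius is chosen there.

\subsection{Main result}

\begin{theorem}\label{theorem:3}
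Let $\alpha\geq2$ and $0<\epsilon\leq\frac12$. The operators
$\rho^+_{\epsilon,\alpha}$ and $\rho^-_{\epsilon,\alpha}$ form a basis of the
range of $\mathcal P_{\epsilon,\alpha}$. They satisfy
\[
\Le(\rho^+_{\epsilon,\alpha}+\rho^-_{\epsilon,\alpha})=0,\qquad
\Le(\rho^+_{\epsilon,\alpha}-\rho^-_{\epsilon,\alpha})
=-\lambda\,(\rho^+_{\epsilon,\alpha}-\rho^-_{\epsilon,\alpha}),
\]
with
\[
0<\lambda\leq20\,\epsilon\,\alpha^2e^{-2\alpha^2}.
\]
\end{theorem}

Since $\alpha^2e^{-2\alpha^2}\leq\alpha^62^{-\alpha^2/4}$, this contains
Theorem~3.1 of \cite{LR}, as well as the version with the factor $\epsilon$
obtained in its proof.

\subsection{Values at the corners}

\begin{proof}[Proof of Theorem~\ref{theorem:3}]
By \eqref{eq:gap}, every nonzero real combination $u$ of $u_0$ and $u_1$
satisfies $q(u)<\gamma\|u\|^2$. By Lemma~\ref{lemma:corners}, the map
\[
u\longmapsto\bigl(u(\alpha,\alpha),\,u(-\alpha,-\alpha)\bigr)
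\]
is therefore injective on this two-dimensional space. The eigenvalue $\lambda_1$
is simple, so $u_1$ is even or odd under $(x,y)\mapsto(-x,-y)$. Since $u_0$ is
even, injectivity forces $u_1$ to be odd, with $u_1(\alpha,\alpha)\neq0$.
Equations \eqref{eq:cornerstates} and \eqref{eq:projection} now give
\[
\rho^\pm_{\epsilon,\alpha}
=e^{-\alpha^2}\bigl(u_0(\alpha,\alpha)\,\rho_0
\pm u_1(\alpha,\alpha)\,\rho_1\bigr),
\]
and both coefficients are nonzero. The sum is thus a nonzero multiple of
$\rho_0$, and the difference is a nonzero multiple of $\rho_1$. The theorem
follows from Proposition~\ref{prop:spectrum} and Lemma~\ref{lemma:slow}, with
$\lambda=\lambda_1$.
\end{proof}

\begin{remark}
The same trial function gives a smaller prefactor. On $y^2\leq\alpha^2/2$, the
density of $\nu$ is at most $2\epsilon\alpha^{\epsilon-1}$, so
$\int e^{-y^2}\dd\nu\leq2\sqrt\pi\,\epsilon\alpha^{\epsilon-1}
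+3\alpha^\epsilon e^{-\alpha^2/2}$. Inserting this in \eqref{eq:energy} yields
\[
\lambda\leq24\,\epsilon\,\alpha^{2\epsilon}
\bigl(\epsilon+\alpha e^{-\alpha^2/2}\bigr)e^{-2\alpha^2},
\]
which is consistent with the second-order scale $\epsilon^2e^{-2\alpha^2}$ of
\cite{dubovitskii}. We do not prove a matching lower bound.
\end{remark}

\end{document}
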